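\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\mr}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\Pol}{\mathcal P}
\renewcommand{\O}{\mathcal O}
\newcommand{\e}{{\rm e}}
\newcommand{\La}{\Lambda}
\newcommand{\Lao}{\Lambda_0}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\begin{document}

\title{The optimal rate of convergence\\ of the operator product expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the operator product expansion (OPE) converges in perturbative Euclidean $\vp^4_4$-theory. For any number of composite fields within distance $\rho$ of the expansion point, and spectator fields whose momentum bounds add up to $P$, the remainder at dimension $D$ is at most $(P\rho)^{D+1}/(D+1)!$ times a power of $D$. This holds at every order in the coupling, for massive and massless fields. Earlier bounds decay like $K^D/\sqrt{D!}$, with $K$ depending on the loop order and on a high power of the momenta. Our rate cannot be improved, even in the constant multiplying $P\rho$; for massive fields it is attained at every order. It follows from a second result: the OPE converges geometrically in any ball that contains no pointlike spectator and in which the free fields generated by the smeared spectators are represented by their Taylor series. The proofs use a flow in the radius of the interaction region.
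\end{abstract}

\section{Introduction}

The operator product expansion (OPE) \cite{Wilson,Zimmermann}
\begin{equation}\label{ope}
\O_{A_1}(x_1)\cdots\O_{A_N}(x_N)\sim\sum_B\C^B_{A_1\dots A_N}(x_1,\dots,x_N)\,\O_B(x_N)
\end{equation}
expresses a product of local fields through single fields, inside correlation functions with further ``spectator'' fields. We study it for the interaction $g\vp^4/4!$ on Euclidean $\mr^4$, with mass $m\ge0$, order by order in $g$. The composite fields are the monomials $\O_A=\pa^{w_1}\vp\cdots\pa^{w_{n_A}}\vp$, of dimension $[A]=n_A+\sum_i|w_i|$. Throughout, $N\ge2$, the $x_i$ are distinct, $x_N=0$, and
\[
\rho=\max_i|x_i|,\qquad d=\min_{i\ne j}|x_i-x_j|,\qquad D'=\sum_i[A_i].
\]
The product and its remainder at dimension $D$ are
\[
\Psi=\prod_{i=1}^N\O_{A_i}(x_i),\qquad \Psi_D=\Psi-\sum_{[B]\le D}\C^B_{A_1\dots A_N}(x_1,\dots,x_N)\,\O_B(0).
\]

Hollands and Kopper \cite{HK} discovered that \eqref{ope} converges at all distances if $N=2$, $m>0$, and the spectators have compact support in momentum space. Holland and Hollands \cite{HH} proved this for $N=3$. With $n$ spectators of momenta $\vec p$, their bound at $l$ loops and $D=D'+\Delta$ depends on $\Delta$ and on the points through
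\begin{equation}\label{old}
\Big(\frac\rho d\Big)^{D'+1}\,\frac{1}{\sqrt{\Delta!}}\,\Big(\tilde K\,m\rho\,\sup(1,|\vec p|/m)^{2n+2l+9}\Big)^{\Delta},
\end{equation}
where $\tilde K$ depends on $n$ and $l$. Convergence for general $N$ is treated in \cite{Holland}. For $m=0$ and $N=2$ it was proved in \cite{HHK}, again with the rate $1/\sqrt{\Delta!}$. To our knowledge no faster rate has been established.

In the free theory the OPE is essentially the Taylor series of a plane wave, which converges much faster than \eqref{old}. Our {\em first result} says that the interaction changes the free rate by at most a power of $D$. We write $\langle\dots\rangle_r$ for the coefficient of $g^r$. We use units in which $m=1$ if $m>0$, and in which the renormalization scale is $1$ if $m=0$.

\begin{thm}\label{thm1}
Let $m\ge0$, $r\ge0$ and $n\ge1$. Let $f_1,\dots,f_n$ be Schwartz functions with $\hat f_a$ supported in $|p|\le P_a$, and put $P=P_1+\dots+P_n$. There are constants $K,c$, independent of $D$ and of the $x_i$, such that for $D+1\ge P\rho$
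\begin{equation}\label{main1}
\big|\langle\Psi_D\,\vp(f_1)\cdots\vp(f_n)\rangle_r\big|\le K\,(D+1)^c\,\frac{(1+|\log d|)^c}{d^{D'}}\;\frac{(P\rho)^{D+1}}{(D+1)!}\,.
\end{equation}
If $m>0$, one can take $K=K'(P+P^{-1})^c\prod_a\sup|\hat f_a|$, with $K'$ and $c$ depending only on $r$, $n$ and the $A_i$.
\end{thm}

Compared with \eqref{old}, the square root has disappeared, the base of the exponential is linear in the momenta, and this base contains neither the mass nor the order. The bound also gains one power of $\rho$ and one of $d/\rho$, up to logarithms. The condition $D+1\ge P\rho$ only excludes the initial range in which the last factor in \eqref{main1} is still growing. We show in section~\ref{secopt} that $P\rho$ cannot be replaced by $\theta P\rho$ with $\theta<1$.

\medskip\noindent
The {\em second result} allows general spectators. Let $C$ be the free propagator. For a function $u$ with Taylor series $\sum_su_s$ at the origin, where $u_s$ is homogeneous of degree $s$, put
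\begin{equation}\label{unorm}
\|u\|_R=\sum_{s\ge0}R^{s+1}\sup_{|y|\le1}|u_s(y)| .
\end{equation}
When we say that $\|u\|_R$ is finite, we also require that $u=\sum_su_s$ for $|y|<R$.

\begin{thm}\label{thm2}
Let $m\ge0$ and $r,n\ge0$. Fix Schwartz functions $f_1,\dots,f_n$ and a product $\Xi$, possibly empty, of composite fields at distinct points $y_b$. There are constants $K,c$, independent of $D$, $R$ and the $x_i$, such that for $\rho<R\le\min_b|y_b|$ and all $D\ge0$
\begin{equation}\label{main2}
\begin{split}
\big|\langle\Psi_D\,\Xi\,\vp(f_1)\cdots\vp(f_n)\rangle_r\big|\le K&\left(\frac{(D+1)(R+R^{-1})}{1-\rho/R}\right)^{c}\frac{(1+|\log d|)^c}{d^{D'}}\\
&\times\Big(\frac\rho R\Big)^{D+1}\prod_{a=1}^n\big(1+\|C*f_a\|_R\big).
\end{split}
\end{equation}
\end{thm}

The radius and the ratio $\rho/R$ are optimal as well. Convergence inside a sphere that separates the fields from the spectators is familiar in conformal field theory \cite{PRER}. In $\vp^4$-theory the closest earlier result is the associativity theorem of Holland and Hollands \cite{HHassoc}, which proves convergence on this domain inside OPE coefficients. For $m>0$ the coefficient of the identity is the vacuum expectation value. Their theorem therefore already gives convergence in the case $m>0$, $n=0$, and we claim no novelty for that case. What Theorem~\ref{thm1} needs is the extension to smeared spectators, whose supports overlap the ball, with control of the dependence on $R$.

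For $m>0$ our fields and coefficients are those of \cite{HK,HH}. For $m=0$ we use the normalization of section~\ref{secframe}, which we do not claim to coincide with that of \cite{HHK}.

The bounds of \cite{HK,HH,HHK} follow fields of high dimension through the flow in the momentum cutoff. We use that flow only for standard estimates. The dependence on $D$ is controlled by a second flow, in which the interaction is switched on in one thin spherical shell after another. At order $r$ there are only $r$ interaction vertices, so one of any $r+1$ shells is empty. Across an empty shell the theory factorizes, and the propagator has a convergent Taylor expansion. We sum the components of dimension above $D$ outwards from the origin, and the others inwards from infinity. Local couplings and factorization come from causal perturbation theory \cite{EG,Keller}, and the two-sided summation is Perron's method for exponential dichotomies \cite{Coppel}. The idea of separating scales by a ratio close to one, at the price of a power of $D$, is related to the estimates of \cite{HHassoc}.

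Section~\ref{secframe} defines the theory, and section~\ref{secbounds} contains the main estimate. Theorems~\ref{thm2} and~\ref{thm1} are proved in sections~\ref{secthm2} and~\ref{secthm1}, and their optimality in section~\ref{secopt}. The flow equation estimates are in the appendix.

\paragraph{Notations and conventions:} We write $f(x)=\int\frac{d^4p}{(2\pi)^4}\e^{ipx}\hat f(p)$ and $\vp(f)=\int\vp f$, denote convolution by $*$, and set $\hbar=1$. For fixed fields and spectators, the loop order differs from $r$ by a constant. Sums over $B$ run over distinct monomials, including the identity, and $n_\Psi=\sum_in_{A_i}$.

A {\em functional} $F$ is a formal power series in $g$ whose coefficients are polynomials in $\vp$. Its kernels $F^{(\nu)}$, the $\nu$-th derivatives at $\vp=0$, are compactly supported distributions. We say that $F$ is supported in $X$ if every $F^{(\nu)}$ is supported in $X^\nu$. We work modulo $g^{r+1}$, and $F^{\le t}$ is the truncation of $F$ at order $g^t$. The norm of a series is the largest norm of its coefficients. Finally, $F^\Phi(\vp)=F(\vp+\Phi)$.

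\section{The flow equation framework}\label{secframe}

\subsection{Green functions with a local coupling}

We use the flow equations of \cite{Polchinski,KKS,KK} with the regularization of \cite{HK,HH},
\[
C^{\La,\Lao}(p)=\frac{\e^{-(p^2+m^2)/\Lao^2}-\e^{-(p^2+m^2)/\La^2}}{p^2+m^2},\qquad
\Gamma^{\La,\Lao}=\tfrac12\Big\langle\frac{\delta}{\delta\vp},C^{\La,\Lao}*\frac{\delta}{\delta\vp}\Big\rangle ,
\]
but we replace $g$ by $gh(y)$ with $h\in C_0^\infty(\mr^4)$. Given the bare action $L^{\Lao}[h]$ and the bare fields $\O_A^{\Lao}[h](x)$, we define, for any product $\Psi$ of fields at distinct points,
\[
Z^\La(\Psi;h)=\e^{\Gamma^{\La,\Lao}}\Big(\e^{-L^{\Lao}[h]}\prod_i\O^{\Lao}_{A_i}[h](x_i)\Big),\qquad
\e^{-L^\La}=Z^\La(1;h),\qquad G^\La(\Psi;h)=\frac{Z^\La(\Psi;h)}{Z^\La(1;h)} .
\]
These are extended linearly in $\Psi$. With a dot denoting $\pa_\La$, the flow equations are
\begin{equation}\label{FE}
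\dot L=\dot\Gamma L-\tfrac12\Big\langle\frac{\delta L}{\delta\vp},\dot C*\frac{\delta L}{\delta\vp}\Big\rangle,\qquad
\dot G=\dot\Gamma G-\Big\langle\frac{\delta G}{\delta\vp},\dot C*\frac{\delta L}{\delta\vp}\Big\rangle .
\end{equation}
The term of order $g^t$ is homogeneous of degree $t$ in $h$. Its part of degree $\nu$ in $\vp$ has a momentum space kernel $L_{\nu,t}$ or $G_{\nu,t}$, which depends on $\nu$ momenta of $\vp$ and $t$ momenta of $h$. For $L_{\nu,t}$ these sum to zero, and we remove the delta function.

The bare quantities are fixed by boundary conditions. Let $\delta=4$ for $L$ and $\delta=[A]$ for $G(\O_A(0))$, and let $\pa^w$ act on all momenta.
\begin{itemize}
\item If $\nu+|w|>\delta$, the $w$-th derivative of the kernel vanishes identically at $\La=\Lao$.
\item If $\nu+|w|\le\delta$, its value at zero momentum is that of the classical expression $\frac g{4!}\int h\vp^4$ or $\O_A(0)$. This is imposed at $\La=0$, except when $m=0$ and $\nu+|w|=\delta$, where it is imposed at $\La=1$.
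\end{itemize}
By the first condition the bare kernels are polynomials, so the bare quantities are local in $\vp$ and $h$. Fields at other points are obtained by translation. For $m>0$, setting the momenta of $h$ to zero gives the flow equations and BPHZ conditions of \cite{HK,HH}, up to overall sign conventions. We denote this constant coupling theory by $h=1$.

\subsection{Factorization and a priori bounds}

We drop the superscript $\La$ in the limit $\La\to0$, $\Lao\to\infty$, and abbreviate $Z(h)=Z(1;h)$. For functionals with disjoint supports, let
\[
F\star H=\sum_{l\ge0}\frac1{l!}\Big\langle\frac{\delta^lF}{\delta\vp^l},\,C^{\otimes l}*\frac{\delta^lH}{\delta\vp^l}\Big\rangle .
\]
Let $|F|_{R,M}$ be the supremum of $|F^{(\nu)}(\psi)|$ over all $\nu$ and all smooth $\psi(y_1,\dots,y_\nu)$ with $R^{\nu+|w|}\sup|\pa^w\psi|\le1$ for $|w|\le M$. A {\em volume cutoff} is a family $\chi_T(y)=\chi(y/T)$, where $\chi\in C_0^\infty(\mr^4)$ equals $1$ near the origin.

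\begin{prop}\label{apriori}
Let $\Psi$ be a product of any number of fields at distinct points $x_i$.
\begin{enumerate}
\item[(a)] The functionals $Z(\Psi;h)$ and $G(\Psi;h)$ exist and are supported in $\supp h\cup\{x_i\}$. At order $g^t$ their degrees in $\vp$ are at most $n_\Psi+4t$ and $n_\Psi+2t$, respectively. Moreover $Z(h)=1+O(g)$ and $G(\O_A(0);h)=\O_A(0)+O(g)$.
\item[(b)] If $\supp h$ and the points of $\Psi$ are disjoint from $\supp k$ and the points of $\Xi$, then
\[
Z(\Psi\Xi;h+k)=Z(\Psi;h)\star Z(\Xi;k).
\]
\item[(c)] There are $K,c,M$, depending only on $r$ and the $A_i$, such that if $\supp h$ and the $x_i$ lie in $|y|\le R$, then
\[
|Z(\Psi;h)|_{R,M}\le\frac{K}{d^{D'}}\Big[(1+mR)\big(1+|\log R|+|\log d|\big)\Big(1+\max_{|w|\le M}R^{|w|}\sup|\pa^wh|\Big)\Big]^c .
\]
Here $d=R$ if there are fewer than two fields.
\item[(d)] If $m>0$, the momentum space kernels of $G(\Psi;\chi_T)$, and all their derivatives, tend to those of $G(\Psi;1)$ as $T\to\infty$. The correlation functions \eqref{corr} below tend to those with constant coupling.
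\end{enumerate}
\end{prop}

The proof is in appendix~\ref{app}. It makes no claim about the growth of the constants with the dimensions of the fields.

\subsection{Correlation functions and OPE coefficients}

Shifting the Gaussian integration variable gives the generating function
\begin{equation}\label{corr}
\langle\Psi\,\e^{\vp(f)}\rangle_h=\e^{\frac12\langle f,C*f\rangle}\,\frac{Z(\Psi;h)(C*f)}{Z(h)(0)} .
\end{equation}
The correlation functions in our theorems are the limits of its coefficients along $h=\chi_T$. For $m=0$ the existence of such limits is well known \cite{KKmassless}; we obtain it in the form needed here in lemma~\ref{volume}.

If $u_1,\dots,u_\nu$ are homogeneous polynomials, we call $\nu+\sum_a\deg u_a$ the {\em dimension} of the argument $(u_1,\dots,u_\nu)$. Let $\T_DF$ be the linear combination of monomials $\O_B(0)$, $[B]\le D$, whose kernels agree with those of $F$ on all arguments of dimension at most $D$. In momentum space, $\T_D$ keeps the Taylor coefficients at zero with $\nu+|w|\le D$. In particular $\T_0F=F(0)$.

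\begin{defn}\label{defope}
The OPE coefficients are the formal power series in $g$ for which
\begin{equation}\label{cond}
\lim_{T\to\infty}\T_D\,G(\Psi_D;\chi_T)=0\qquad\text{for all }D\ge0 .
\end{equation}
\end{defn}

For each $D$, condition \eqref{cond} has at most one solution, even if imposed only along one sequence of cutoffs. Indeed, the lowest order in $g$ of the difference of two solutions is a combination of monomials $\O_B(0)$, and it must vanish by proposition~\ref{apriori}(a). Existence is part of proposition~\ref{core}.

For $m>0$, \eqref{cond} says that the momentum derivatives with $\nu+|w|\le D$ of the remainder functional $G(\Psi_D;1)$ vanish at zero. The coefficients of \cite{HK,HH} have this property for every $N$; it is the identity $\mathcal D^BR_D=0$ for $[B]\le D$ in \cite[section~6.2]{HH}. By uniqueness they coincide with ours.

\section{Bounds on Green's functions with insertions}\label{secbounds}

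Let $0<\eps\le1$. Fix a smooth function $\vartheta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $j\in\mathbb Z$ put
\[
R_j=\rho\,\e^{j\eps},\qquad h_j(y)=\vartheta\big(\eps^{-1}\log(|y|/R_j)\big),\qquad\ell_j=1+|\log R_j| .
\]
Thus $h_j=1$ for $|y|\le R_{j-1}$ and $h_j=0$ for $|y|\ge R_j$. We also put $J=4r+4$.

We write $X\lesssim Y$ for $X\le K\eps^{-c}Y$. The constants $K,c$ may change from line to line. They may depend on $r$, the $A_i$ and the spectators, but not on $D$, $\eps$, $j$, $R$ or the $x_i$. The degrees in $\vp$ of the functionals that we estimate are bounded by such constants.

\subsection{Norms and contractions}

Let $\|F\|_R$ be the supremum of $|F^{(\nu)}(u_1,\dots,u_\nu)|$ over all $\nu$ and all homogeneous polynomials with $\|u_a\|_R\le1$. We abbreviate
\[
\|F\|_{(j)}=\|F\|_{R_{j+1}} .
\]
The arguments of dimension $s$ enter $\|F\|_R$ with the weight $R^{-s}$. Hence $\|F\|_R$ decreases with $R$, and for $R'\le R$
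\begin{equation}\label{dich}
\|\T_DF\|_{R'}\le\Big(\frac R{R'}\Big)^{D}\|F\|_R,\qquad\|(1-\T_D)F\|_R\le\Big(\frac{R'}R\Big)^{D+1}\|F\|_{R'} .
\end{equation}
The Leibniz rule gives $\|FH\|_R\le K\|F\|_R\|H\|_R$.

\begin{lemma}\label{norms}
Let $F$ be supported in $|y|\le R_j$. Then $\|F\|_{(j)}\lesssim|F|_{R_j,M}$ for any fixed $M$. Moreover, for all functions $u_a$ with finite norms,
\[
|F^{(\nu)}(u_1,\dots,u_\nu)|\le\|F\|_{(j)}\prod_a\|u_a\|_{R_{j+1}} .
\]
\end{lemma}

\begin{proof}
Let $u$ be homogeneous of degree $s$. Euler's identity bounds its radial derivative, and Bernstein's inequality on great circles bounds its tangential derivatives. Iterating, we get
\[
|\pa^wu(y)|\le(2s)^{|w|}|y|^{s-|w|}\sup_{|y'|\le1}|u(y')| .
\]
If $\|u\|_{R_{j+1}}\le1$, then for $|y|\le R_j\e^{\eps/2}$ and $|w|\le M$
\begin{equation}\label{bern}
R_j^{1+|w|}|\pa^wu(y)|\le(2s)^{|w|}\e^{-s\eps/2}\lesssim1 .
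\end{equation}
We may multiply each argument of $F^{(\nu)}$ by a cutoff that is supported in this ball and equals $1$ near $|y|\le R_j$. This costs a power of $\eps^{-1}$ and proves the first claim. By \eqref{bern}, the Taylor series of each $u_a$ converges with all derivatives near the support of $F$. Summing term by term gives the second claim.
\end{proof}

Together with proposition~\ref{apriori}(c), the lemma shows that $\|Z(h_j)^{\pm1}\|_{(j)}\lesssim[(1+mR_j)\ell_j]^c$.

The next estimate is the source of the sharp constants in our theorems.

\begin{lemma}\label{propagator}
If $\eta=|y'|-R>0$, then
\[
\|\pa^w_{y'}C(\,\cdot-y')\|_R\le K_w\,R\,\eta^{-2-|w|}\,\e^{-m\eta/2} .
\]
\end{lemma}

\begin{proof}
Write $y=(y_0,\mathbf y)$ with the $0$-axis along $y'$, and let $E=\sqrt{\mathbf q^2+m^2}$. For $|y|<|y'|$,
\begin{equation}\label{onshell}
C(y-y')=\int\frac{d^3\mathbf q}{(2\pi)^3\,2E}\,\e^{-E|y'|}\sum_{s\ge0}\frac{(Ey_0+i\mathbf q\cdot\mathbf y)^s}{s!} .
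\end{equation}
We have $|Ey_0+i\mathbf q\cdot\mathbf y|\le E|y|$. Since $\pa_{y'}=-\pa_y$, each derivative inserts a factor of modulus at most $E$. After angular integration the measure is $|\mathbf q|\,dE/4\pi^2$. So the norm is at most $\frac R{4\pi^2}\int_m^\infty E^{1+|w|}\e^{-E\eta}\,dE$.
\end{proof}

\begin{lemma}\label{contract}
Let $F$ be supported in $|y|\le R_j$ and $H$ in $R_{j+3}\le|y|\le R_i$. For any fixed $M$,
\[
\|F\star H-FH\|_{(i)}\lesssim(R_i/R_j)^c\,\e^{-m\eps R_j/2}\,\|F\|_{(j)}\,|H|_{R_i,M} .
\]
Without the exponential factor, the same bound holds for $F\star H$.
\end{lemma}

\begin{proof}
Evaluate $F\star H-FH$ on homogeneous polynomials $u_a$ with $\|u_a\|_{R_{i+1}}\le1$. The result is a sum of a bounded number of terms. In each of them a kernel of $H$ is applied to a function of the form
\[
F^{(\nu+l)}\big(u_1,\dots,u_\nu,C(\,\cdot-y'_1),\dots,C(\,\cdot-y'_l)\big)\prod_{a>\nu}u_a(y''_a),\qquad l\ge1 .
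\]
We may cut off the variables $y',y''$ to the region $R_{j+2}\le|y|\le R_i\e^{\eps/2}$, at the cost of a power of $R_i/(\eps R_j)$. There, lemmas~\ref{norms} and~\ref{propagator}, with $R=R_{j+1}$ and $\eta\ge\eps R_j$, bound the first factor and its derivatives. The remaining factors are bounded by \eqref{bern}. This proves the first claim. The second follows by adding the product $FH$.
\end{proof}

\subsection{The radial flow}

The following identity expresses the fact that $r$ vertices cannot occupy $r+1$ shells.

\begin{lemma}\label{gap}
Let $F(h)$ be a formal series whose coefficient of $g^t$ is a polynomial of degree at most $t$ in $h$. Put $\beta_\alpha=h_{j-4\alpha+4}-h_{j-4\alpha}$ and $k_{\alpha,\sigma}=\sum_{\alpha'<\alpha,\ \alpha'\notin\sigma}\beta_{\alpha'}$. Then, modulo $g^{r+1}$,
\begin{equation}\label{gapid}
F(h_j+k)=\sum_{\alpha=1}^{r+1}\ \sum_{\sigma\subset\{1,\dots,\alpha-1\}}(-1)^{|\sigma|}\,F\big(h_{j-4\alpha}+k+k_{\alpha,\sigma}\big).
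\end{equation}
If $k$ is supported in $|y|\ge R_{j-1}$, then $k+k_{\alpha,\sigma}$ is supported in $|y|\ge R_{j-4\alpha+3}$.
\end{lemma}

\begin{proof}
The function $F(h_{j-J}+\sum_\alpha z_\alpha\beta_\alpha+k)$ is a polynomial of degree at most $r$ in $z_1,\dots,z_{r+1}$. Let $\pi_\alpha$ set $z_\alpha$ to zero. No monomial contains all the variables, so $\prod_\alpha(1-\pi_\alpha)$ annihilates this polynomial. Apply the identity
\[
1=\sum_{\alpha}\pi_\alpha\prod_{\alpha'<\alpha}(1-\pi_{\alpha'})+\prod_\alpha(1-\pi_\alpha)
\]
and set the remaining variables equal to $1$. This gives \eqref{gapid}. The last claim holds because $\beta_{\alpha'}$ vanishes for $|y|\le R_{j-4\alpha'-1}$.
\end{proof}

\begin{lemma}\label{radial}
There are linear maps $\E_{j,\alpha}$ such that, for every product $\Psi$ of fields located in $|y|\le R_{j-J}$,
\begin{equation}\label{radialFE}
G(\Psi;h_{j+1})-G(\Psi;h_j)=\sum_{\alpha=1}^{r+1}\E_{j,\alpha}\,G(\Psi;h_{j-4\alpha}) .
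\end{equation}
They do not depend on $\Psi$. With $\gamma=\e^{-J}/4$, they satisfy, for $F$ supported in $|y|\le R_{j-4\alpha}$,
\begin{equation}\label{Ebound}
\|(\E_{j,\alpha}F)^{\le t}\|_{(j+1)}\lesssim\ell_j^c\,\e^{-\gamma m\eps R_j}\,\|(1-\T_0)F^{\le t-1}\|_{(j-4\alpha)} .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{gapid} to $G(\Psi;\cdot)$ with $k=h_{j+1}-h_j$ and with $k=0$, and subtract. The left side of \eqref{radialFE} becomes a signed sum of at most $2^{r+2}$ differences
\[
G(\Psi;h_{j'}+k')-G(\Psi;h_{j'}),\qquad j'=j-4\alpha,
\]
with $k'$ supported in $R_{j'+3}\le|y|\le R_{j+1}$. Put $Z_1=Z(h_{j'})$ and $Z_2=Z(k')$. By proposition~\ref{apriori}(b), such a difference equals $E\,G(\Psi;h_{j'})$, where
\begin{equation}\label{Edef}
EF=\frac{(FZ_1)\star Z_2}{Z_1\star Z_2}-F
=\frac{\big[(FZ_1)\star Z_2-FZ_1Z_2\big]-F\big[Z_1\star Z_2-Z_1Z_2\big]}{Z(h_{j'}+k')} .
\end{equation}
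We define $\E_{j,\alpha}$ as the signed sum of the maps $E$ belonging to $\alpha$.

The map $E$ annihilates constants, so $F$ may be replaced by $(1-\T_0)F$. Only $Z_2-1=O(g)$ contributes to the square brackets, so $(EF)^{\le t}$ depends only on $F^{\le t-1}$. We estimate the brackets by lemma~\ref{contract}, noting that $R_{j+1}/R_{j'}\le\e^{J+1}$. We estimate all factors $Z^{\pm1}$ by proposition~\ref{apriori}(c) and lemma~\ref{norms}. This yields \eqref{Ebound} with the factor $(1+mR_j)^c\e^{-2\gamma m\eps R_j}$ in place of the exponential. Finally, $(1+mR_j)^c\e^{-\gamma m\eps R_j}\lesssim1$.
\end{proof}

\noindent{\bf Remark:} Let $\chi_T$ be any volume cutoff, and let $j$ be the largest index with $\chi_T=1$ on $|y|\le R_j$. The same proof, with $k=\chi_T-h_j$, applies to $G(\Psi;\chi_T)-G(\Psi;h_j)$. The norm on the left of \eqref{Ebound} is then taken at a radius comparable to $T$, and the constants depend on $\chi$ and $\eps$. We use this only to show that limits do not depend on the cutoff.

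\subsection{The remainder functional}

We come to the main estimate.

\begin{prop}\label{core}
The OPE coefficients of definition~\ref{defope} exist and do not depend on $\chi$. At order $g^t$ they vanish unless $n_B\le n_\Psi+2t$. If $\eps\le1/(D+1)$, then for all $j\ge0$
\begin{equation}\label{corebound}
\|G(\Psi_D;h_j)\|_{(j)}\lesssim\frac{\big[(1+\rho)(\ell_0+\ell_j+|\log d|)\big]^c}{d^{D'}}\Big(\frac\rho{R_j}\Big)^{D+1}.
\end{equation}
\end{prop}

\begin{proof}
Fix $D$ and $\eps$. For coefficients $\C^B$ still to be chosen, and all $j\in\mathbb Z$, put
\[
Y_j=\mathbf 1_{j\ge0}\,G(\Psi;h_j)-\sum_{[B]\le D}\C^B\,G(\O_B(0);h_j).
\]
This functional is supported in $|y|\le R_j$, and it equals $G(\Psi_D;h_j)$ for $j\ge0$. Equation \eqref{radialFE} holds for $\O_B(0)$ at every $j$, and for $\Psi$ at every $j\ge J$. Therefore
\begin{equation}\label{Yflow}
Y_{j+1}-Y_j=\sum_{\alpha=1}^{r+1}\E_{j,\alpha}Y_{j-4\alpha}+Q_j,
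\end{equation}
where $Q_j=0$ unless $-1\le j<J$. The source $Q_j$ involves only the functionals $G(\Psi;h_i)$ with $0\le i\le J$. By proposition~\ref{apriori}(c), lemma~\ref{norms} and \eqref{Ebound},
\[
\|Q_j\|_{(j+1)}\lesssim\mathcal N,\qquad\mathcal N:=d^{-D'}\big[(1+\rho)(\ell_0+|\log d|)\big]^c .
\]
As with our other constants, the exponent in $\mathcal N$ may increase a bounded number of times.

Introduce the weights
\[
\lambda_j=1+\eps|j|,\qquad v_j=\begin{cases}\e^{-j\eps(D+1)}&j\ge0,\\ \e^{-j\eps D}&j\le0.\end{cases}
\]
Since $\eps(D+1)\le1$, neighbouring weights $v_j$ differ by a factor of at most $\e$. Also $\ell_j\le\ell_0\lambda_j$. We show by induction on $t\le r$ that the coefficients can be chosen up to order $g^t$ so that they obey the stated restriction on $n_B$, and so that
\begin{equation}\label{hyp}
\lim_{j\to\infty}\T_DY_j^{\le t}=0,\qquad\|Y_j^{\le t}\|_{(j)}\lesssim\mathcal N\lambda_j^c\,v_j\quad\text{for all }j\in\mathbb Z .
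\end{equation}
The restriction on $n_B$ ensures that $Y_j^{\le t}$ has degree at most $n_\Psi+2t$, independently of $D$.

Assume these claims for $t-1$; for $t=0$ there is nothing to assume. The increments $I_j=(Y_j-Y_{j-1})^{\le t}$ do not depend on the coefficients of order $g^t$, because $G(\O_B(0);h)=\O_B(0)+O(g)$. By \eqref{Yflow}, \eqref{Ebound} and the induction hypothesis,
\begin{equation}\label{incr}
\|I_j\|_{(j)}\lesssim\mathcal N\lambda_j^c\,v_j .
\end{equation}

\paragraph{(a) Dimensions at most $D$.} By \eqref{dich} and \eqref{incr}, $\|\T_DI_i\|_{(0)}\lesssim\mathcal N\lambda_i^c\e^{-i\eps}$ for $i\ge0$. This is summable, so $\T_DY_j^{\le t}$ converges as $j\to\infty$. Changing the coefficients of order $g^t$ shifts every $Y_j^{\le t}$ by the same combination of monomials. We choose them to make the limit zero. Only monomials with $n_B\le n_\Psi+2t$ are needed for this, by proposition~\ref{apriori}(a). Then $\T_DY_j^{\le t}=-\sum_{i>j}\T_DI_i$, and
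\begin{equation}\label{low}
\|\T_DY_j^{\le t}\|_{(j)}\lesssim\mathcal N\sum_{i>j}\lambda_i^c\,\e^{(i-j)\eps D}v_i .
\end{equation}
Here $\e^{(i-j)\eps D}v_i$ equals $v_j$ if $i\le0$, and $v_j\,\e^{-\eps(i-\max(j,0))}$ if $i>0$.

\paragraph{(b) Dimensions greater than $D$.} Fix an argument of dimension $s>D$. By proposition~\ref{apriori}(c), the value of $G(\O_B(0);h_j)$ on it is $O(R_j^{s-[B]}\ell_j^c)$ as $j\to-\infty$, and this tends to zero. The constants here depend on $B$, but we use only the limit. Hence $(1-\T_D)Y_j^{\le t}=\sum_{i\le j}(1-\T_D)I_i$ on every argument. By \eqref{dich},
\begin{equation}\label{high}
\|(1-\T_D)Y_j^{\le t}\|_{(j)}\lesssim\mathcal N\sum_{i\le j}\lambda_i^c\,\e^{-(j-i)\eps(D+1)}v_i .
\end{equation}
Here $\e^{-(j-i)\eps(D+1)}v_i$ equals $v_j$ if $i\ge0$, and $v_j\,\e^{-\eps(\min(j,0)-i)}$ if $i<0$.

\medskip
Each of the sums \eqref{low} and \eqref{high} thus has at most $|j|+1\lesssim\lambda_j$ undamped terms, followed by a tail damped with ratio $\e^{-\eps}$. Both sums are $\lesssim\lambda_j^{c+1}v_j$. This proves \eqref{hyp}. Since $\lambda_j\le\ell_0+\ell_j$, we obtain \eqref{corebound}.

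It remains to check that the coefficients do not depend on our choices. Let $\chi_T$ be any volume cutoff. By the remark after lemma~\ref{radial} and by \eqref{corebound}, the difference $G(\Psi_D;\chi_T)-G(\Psi_D;h_j)$ has norm $O(T^{-D-1}\log^cT)$ at a radius comparable to $T$. By \eqref{dich}, its image under $\T_D$ tends to zero. So \eqref{cond} holds for this $D$ and every $\chi$. For each $\eps$ the $h_j$ are dilates of a single cutoff, so uniqueness shows that the coefficients are independent of $\eps$.

Finally, $\T_DG(\O_B(0);h_j)\to0$ as $j\to\infty$ whenever $[B]>D$. For $m>0$ this follows from proposition~\ref{apriori}(d) and the boundary conditions. For $m=0$ it follows from proposition~\ref{apriori}(c), which bounds the values in dimension $s\le D$ by $O(R_j^{s-[B]}\ell_j^c)$. Thus the solution for $D+1$ restricts to the solution for $D$.
\end{proof}

\section{Proof of thm.~\ref{thm2}}\label{secthm2}

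Let $\tau_1,\dots,\tau_n$ be commuting formal variables with $\tau_a^2=0$. Put $f=\sum_a\tau_af_a$, $\Phi_a=C*f_a$ and $\Phi=C*f$. Norms of polynomials in $\tau$ are the largest norms of their coefficients. For a linear combination $\Psi'$ of products of fields, define
\[
W(h)=\frac{Z(\Psi';h)^\Phi}{Z(h)} .
\]
By \eqref{corr}, $\langle\Psi'\vp(f_1)\cdots\vp(f_n)\rangle_h$ is the coefficient of $\tau_1\cdots\tau_n$ in $\e^{\langle f,C*f\rangle/2}\,W(h)(0)$.

The functions $\Phi_a$ are of Schwartz class if $m>0$. If $m=0$, they satisfy $|\pa^w\Phi_a(y)|\le K_w(1+|y|)^{-2-|w|}$. In both cases, for any fixed $c'$ and $w$,
\begin{equation}\label{decay}
|y|^{1+|w|}\,|\pa^w\Phi_a(y)|\le K\,|y|^{-1}(1+m|y|)^{-c'} .
\end{equation}

\begin{lemma}\label{volume}
Suppose that $R_i\ge1$ and that all fields in $\Psi'$ lie in $|y|\le R_i$. Then $W(\chi_T)(0)$ has a limit as $T\to\infty$, independent of $\chi$. Its modulus is $\lesssim\ell_i^c\,b$, where
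\[
b=\max_{i\le j\le i+J}\|W(h_j)\|_{(j)} .
\]
The constants do not depend on $\Psi'$.
\end{lemma}

\begin{proof}
Write $W_j=W(h_j)$ and let $j\ge i+J$. As in lemma~\ref{radial}, $W_{j+1}-W_j$ is a signed sum of differences $W(h_{j'}+k')-W_{j'}$. The product $\star$ commutes with the shift by $\Phi$. In the notation of \eqref{Edef}, such a difference therefore equals
\[
EW_{j'}+\frac{(W_{j'}Z_1)\star(Z_2^\Phi-Z_2)}{Z(h_{j'}+k')} .
\]
The functional $Z_2^\Phi-Z_2$ is $O(g)$. Each of its terms contains a factor $\Phi_a$, evaluated in the shell that supports $k'$. By \eqref{decay} this factor contributes $R_j^{-1}$ and compensates all powers of $1+mR_j$. Lemma~\ref{contract} and the bound on $E$ give
\[
\|(W_{j+1}-W_j)^{\le t}\|_{(j+1)}\lesssim\ell_j^c\max_{j-J\le j'\le j}\Big(\|(1-\T_0)W_{j'}^{\le t-1}\|_{(j')}+R_j^{-1}\|W_{j'}^{\le t-1}\|_{(j')}\Big).
\]
We claim that for all $j\ge i$
\begin{equation}\label{Wclaim}
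\|W_j^{\le t}\|_{(j)}\lesssim\ell_i^c\,b,\qquad\|(1-\T_0)W_j^{\le t}\|_{(j)}\lesssim\ell_j^c\,\frac{R_i}{R_j}\,b .
\end{equation}
This is clear for $j\le i+J$. If \eqref{Wclaim} holds for $t-1$, then the increments at order $t$ are $\lesssim\ell_j^c(R_i/R_j)\,b$, because $R_i\ge1$. Summing them gives the first bound, and the convergence of $W_j(0)$. Summing them with the second inequality of \eqref{dich} for $D=0$ gives the second bound, with an extra factor $j-i\lesssim\ell_j$.

By the remark after lemma~\ref{radial}, the same estimate of the increments shows that $W(\chi_T)(0)-W_j(0)\to0$ for any volume cutoff.
\end{proof}

In particular, all correlation functions in our theorems exist.

\begin{proof}[Proof of theorem \ref{thm2}]
We may assume that all $\|\Phi_a\|_R$ are finite. Take $\Psi'=\Psi_D\Xi$ and
\begin{equation}\label{epschoice}
\eps=\min\Big\{\frac1{D+1},\ \frac{\log(R/\rho)}{J+1}\Big\},\qquad\text{so that}\qquad\eps^{-1}\le\frac{K(D+1)}{1-\rho/R} .
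\end{equation}
Let $j$ be the largest index with $R_j\le R$; then $j\ge J+1$. Let $i$ be the smallest index greater than $j$ such that $R_i\ge1$ and $R_i\ge|y_b|$ for all $b$. Then $R_i\le K(1+R)$.

Let $i\le i'\le i+J$. Apply lemma~\ref{gap} to $Z(\Psi_D\Xi;\cdot)$ with $k=h_{i'}-h_j$, and then use proposition~\ref{apriori}(b). This writes $W(h_{i'})$ as a signed sum of a bounded number of terms
\[
\frac{\big(G(\Psi_D;h_{j'})\,Z(h_{j'})\big)^\Phi\star Z(\Xi;k')^\Phi}{Z(h_{i'})},\qquad j-J\le j'\le j-4 .
\]
The second factor in the numerator is supported in $R_{j'+3}\le|y|\le R_{i'}$, so lemma~\ref{contract} applies. We bound the ingredients in turn.

In the first factor, $R_{j'+1}\le R$. By lemma~\ref{norms}, the shift by $\Phi$ therefore costs at most $K\prod_a(1+\|\Phi_a\|_R)$. The norms of $Z(h_{j'})$ and $Z(h_{i'})^{-1}$, and the ratio $R_{i'}/R_{j'}$, are $\lesssim(R+R^{-1})^c$. The same bound holds for $|Z(\Xi;k')^\Phi|_{R_{i'},M}$, by proposition~\ref{apriori}(c) and because the $\Phi_a$ and their derivatives are bounded. Hence
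\[
b\lesssim(R+R^{-1})^c\prod_a(1+\|\Phi_a\|_R)\max_{j-J\le j'\le j}\|G(\Psi_D;h_{j'})\|_{(j')} .
\]
Now insert \eqref{corebound}. We have $(\rho/R_{j'})^{D+1}\le\e^{J+1}(\rho/R)^{D+1}$. Since $d\le\rho<R$, we also have $|\log\rho|\le|\log d|+|\log R|$. Lemma~\ref{volume} and \eqref{epschoice} now give \eqref{main2}.
\end{proof}

\section{Proof of thm.~\ref{thm1}}\label{secthm1}

Expanding the plane waves in $C*f_a$ gives, for every $R>0$,
\[
\|C*f_a\|_R\le R\int\frac{d^4p}{(2\pi)^4}\,\frac{|\hat f_a(p)|}{p^2+m^2}\,\e^{R|p|}\le KR\,\e^{RP_a} .
\]
We apply theorem~\ref{thm2} with $\Xi=1$ and
\[
R=\frac{D+2}P .
\]
Since $P\rho\le D+1$, we have $(1-\rho/R)^{-1}\le D+2$. Also $R+R^{-1}\le(D+2)(P+P^{-1})$. By Stirling's formula,
\begin{equation}\label{stirling}
\Big(\frac\rho R\Big)^{D+1}\e^{RP}\le\e\,\Big(\frac{\e P\rho}{D+1}\Big)^{D+1}\le\e^2\sqrt{D+1}\ \frac{(P\rho)^{D+1}}{(D+1)!} .
\end{equation}
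This proves \eqref{main1}.

It remains to determine the dependence of $K$ on the spectators for $m=1$. In the rest of this section, constants do not depend on the $f_a$ or on the momenta. Keep $R$ as above, and choose $\eps$ and $j$ as in the proof of theorem~\ref{thm2}. For $|p_a|\le P_a$, put
\[
\Phi(y)=\sum_a\tau_a\e^{ip_ay},\qquad V_i=G(\Psi_D;h_i)^\Phi .
\]
For $j-J-1\le i\le j-1$, lemma~\ref{norms} gives
\begin{equation}\label{Vstart}
\|V_i\|_{(i)}\le K(1+R)^n\,\e^{RP}\,\|G(\Psi_D;h_i)\|_{(i)} .
\end{equation}
For $i\ge j-1$ we shift \eqref{radialFE} by $\Phi$. In \eqref{Edef} this replaces each $Z$ by $Z^\Phi$, which multiplies its bound from proposition~\ref{apriori}(c) by at most $K[(1+P)(1+R_i)]^c$. As $m=1$, the power of $1+R_i$ is absorbed by the exponential, exactly as in lemma~\ref{radial}. Thus
\[
\|(V_{i+1}-V_i)^{\le t}\|_{(i+1)}\lesssim(1+P)^c\,\ell_i^c\,\e^{-\gamma\eps R_i}\max_\alpha\|V_{i-4\alpha}^{\le t-1}\|_{(i-4\alpha)} .
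\]
We have $\sum_{i\ge j-1}\ell_i^c\e^{-\gamma\eps R_i}\lesssim\ell_j^{c+1}$. By induction on $t$, all $\|V_i\|_{(i)}$ with $i\ge j$ are therefore $\lesssim(1+P)^c\ell_j^c$ times the largest of the norms \eqref{Vstart}.

By proposition~\ref{apriori}(d), the coefficients of $V_i(0)$ tend to the kernels of $G(\Psi_D;1)$ at the momenta $(p_a)_{a\in\sigma}$, where $\sigma\subset\{1,\dots,n\}$. Using \eqref{corebound} and \eqref{stirling}, we see that these kernels are bounded by the right side of \eqref{main1} with $K=K'(P+P^{-1})^c$. Finally, \eqref{corr} gives
\begin{equation}\label{linked}
\langle\Psi_D\,\vp(f_1)\cdots\vp(f_n)\rangle=\sum_{\sigma}G^{(|\sigma|)}(\Psi_D;1)\big((C*f_a)_{a\in\sigma}\big)\,\Big\langle\prod_{a\notin\sigma}\vp(f_a)\Big\rangle .
\end{equation}
Each $C*f_a$ is a superposition of plane waves of total weight at most $K(1+P)^4\sup|\hat f_a|$. The last factor in \eqref{linked} is at most $K(1+P)^c\prod_{a\notin\sigma}\sup|\hat f_a|$, by the bound \eqref{A1} at $\La=0$. This completes the proof. \qed

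\section{Optimality}\label{secopt}

\begin{prop}
Let $\Psi=\vp(x)\vp(0)$, so that $\rho=|x|>0$.
\begin{enumerate}
\item[(a)] Let $m>0$ and $r\ge0$, or let $m=r=0$. Given $P>0$ and $0<\theta<1$, there are $n=2r+2$ test functions as in theorem~\ref{thm1} such that, for all large $D$,
\[
|\langle\Psi_D\,\vp(f_1)\cdots\vp(f_n)\rangle_r|\ge\frac{(\theta P\rho)^{D+1}}{(D+1)!} .
\]
\item[(b)] Let $m\ge0$, $r=0$, $\Xi=\vp^2(y)$ and $x=\lambda y$ with $\lambda\ne0,1$. The OPE diverges if $|\lambda|\ge1$. If $0<\lambda<1$, its remainder is at least a positive constant times $\lambda^D$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $m>0$. At order $g^t$, the part of a functional $G$ of maximal degree $n_\Psi+2t$ obeys \eqref{FE} without the loop term $\dot\Gamma G$. It is obtained by substituting for $\vp$ the formal solution of
\[
\vp_{\rm cl}=\vp-\tfrac g6\,C*\vp_{\rm cl}^3 .
\]
This substitution respects the boundary conditions, because it changes a monomial only by terms of higher dimension. By the restriction on $n_B$ in proposition~\ref{core}, the part of maximal degree in \eqref{cond} is a closed triangular system. Its unique solution shows that the part of maximal degree of $G(\Psi_D;1)$ is
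\[
\vp_{\rm cl}(0)\Big[\vp_{\rm cl}(x)-\sum_{|w|\le D-2}\frac{x^w}{w!}\,\pa^w\vp_{\rm cl}(0)\Big],
\]
since this expression is annihilated by $\T_D$. At order $g^r$ its kernel is
\begin{equation}\label{tree}
(-1)^r\sum_{|\sigma|\text{ odd}}a_\sigma(\vec p)\Big[\e^{ip_\sigma x}-\sum_{s\le D-2}\frac{(ip_\sigma x)^s}{s!}\Big],\qquad p_\sigma=\sum_{a\in\sigma}p_a .
\end{equation}
Each $a_\sigma$ is a sum of products of propagators, and is positive. For $m=r=0$, formula \eqref{tree} holds directly, with $a_\sigma=1$.

Fix $\theta<\theta'<1$. Choose positive $P_a$ with sum $P$ and with $P_n$ very small. Let $\hat f_a\ge0$ be nonzero, and supported in a small ball inside $|p|\le P_a$ near $P_ax/\rho$. We can arrange that $p_\sigma x>0$ on the supports for all $\sigma\ne\emptyset$, and that $p_\sigma x\ge\theta'P\rho$ for $\sigma=\{1,\dots,n-1\}$. No partial sum of the momenta vanishes, so only the term with all $n$ legs on $G$ survives in \eqref{linked}. As $D\to\infty$, the bracket in \eqref{tree} equals
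\[
\frac{(ip_\sigma x)^{D-1}}{(D-1)!}\,(1+o(1)),
\]
uniformly on the supports. All these leading terms have the same phase. The remainder is therefore at least a positive constant times $(\theta'P\rho)^{D-1}/(D-1)!$, which proves the claim.

(b) The correlation function is $2C(y)C(x-y)$, and the OPE is its Taylor series in $x$. By \eqref{onshell}, the fields of dimension $s+2$ contribute
\[
2C(y)\,\frac{\lambda^s}{4\pi^2}\int_m^\infty\sqrt{E^2-m^2}\ \frac{(E|y|)^s}{s!}\,\e^{-E|y|}\,dE=\frac{C(y)}{2\pi^2|y|^2}\,(s+1)\,\lambda^s\,(1+o(1))
\]
as $s\to\infty$. Both claims follow.
\end{proof}

\section{Summary and outlook}

At every fixed order in $g$, the OPE in $\vp^4_4$-theory converges at the rate of the free theory, up to a power of $D$. For spectators of bounded momentum this rate is $(P\rho)^D/D!$, and for pointlike spectators it is $(\rho/R)^D$. Neither rate can be improved.

Our constants $K$ and $c$ depend on the order $r$, so the results say nothing about summing the perturbation series. Unlike \cite{HK,HH}, we have not tracked their dependence on the $A_i$. It would be interesting to know whether $c$ can be taken independent of $r$ if powers of $\log D$ are allowed. Section~\ref{secbounds} uses the model only through proposition~\ref{apriori}, the normalization of the fields and lemma~\ref{propagator}. This suggests extensions to other renormalizable theories, which we have not carried out.

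\appendix

\section{Proof of proposition~\ref{apriori}}\label{app}

We use the usual flow equation induction \cite{Polchinski,KKS,KK}, treating $h$ as an additional external field of dimension zero. Let $\kappa=\max(\La,m)$, and let $\vec p$ collect the momenta of $\vp$ and $h$. The symbol $\Pol$ denotes polynomials in $|\log\kappa|$ and $|\vec p|/\kappa$ with nonnegative coefficients. They may depend on the indices of the kernel, but not on $\La$, $\Lao$ or the $x_i$.

\paragraph{Step 1: At most one insertion.} We claim that
\begin{equation}\label{A1}
|\pa^wL^\La_{\nu,t}|\le\kappa^{4-\nu-|w|}\,\Pol,\qquad|\pa^wG^\La_{\nu,t}(\O_A(0))|\le\kappa^{[A]-\nu-|w|}\,\Pol .
\end{equation}
The kernels with $\nu>2t+2$, respectively $\nu>n_A+2t$, vanish, because their boundary values and the right sides of their flow equations vanish. We treat $L$ first and then $G$. In each case we go up in $t$, for fixed $t$ down in $\nu$, and for fixed $t,\nu$ down in $|w|$, starting from any sufficiently large $|w|$. Since $L=O(g)$, the right sides of \eqref{FE} contain only kernels already bounded. Using
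\[
|\pa^w\dot C(l)|\le K_w\,\kappa^{-3-|w|}\,\e^{-l^2/2\kappa^2},
\]
we bound the $w$-th derivative of these right sides by $\kappa^{\delta-\nu-|w|-1}\Pol$.

If $\nu+|w|>\delta$, we integrate down from $\Lao$ and obtain \eqref{A1}. Otherwise we integrate at $\vec p=0$ from the point where the boundary condition is imposed. For $m=0$, integration from $\La=0$ occurs only when $\delta-\nu-|w|>0$, and then it converges. Taylor's formula extends the bound to all $\vec p$, using the bound for $|w|+1$ derivatives.

The same induction applies to the $\Lao$-derivatives of the kernels. Their boundary values for $\nu+|w|>\delta$ are minus the right sides of \eqref{FE} at $\La=\Lao$, and their other boundary values vanish. One obtains \eqref{A1} multiplied by $\max(\La,1)\,\Lao^{-2}$ and a power of $1+\log\Lao$. This is integrable, so the kernels converge as $\Lao\to\infty$.

\paragraph{Step 2: Several insertions, large $\La$.} Let $\La_1=\max(2/d,m)$ and $\La\ge\La_1$. Write $G^\La(\Psi)$ as the sum, over partitions of the insertions, of products of connected parts $G_I$. For $|I|\ge2$, the functional $G_I$ vanishes at $\Lao$. It obeys the linear equation in \eqref{FE} with additional source terms
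\[
\Big\langle\frac{\delta G_{I_1}}{\delta\vp},\dot C*\frac{\delta G_{I_2}}{\delta\vp}\Big\rangle,\qquad I=I_1\sqcup I_2 .
\]
Let $D_I=\sum_{i\in I}[A_i]$, and let $\diam I$ be the diameter of $\{x_i:i\in I\}$. Choose a base point $x_i$ with $i\in I$, and remove from the kernels the phase that translates it to the origin. We claim that for every $M$
\begin{equation}\label{A2}
|\pa^wG^\La_{I;\nu,t}|\le\La^{D_I-\nu-|w|}\,(1+\La\diam I)^{-M}\,\Pol .
\end{equation}
Changing the base point costs only powers of $1+\La\diam I$, so its choice is immaterial. For $|I|=1$ the claim is \eqref{A1}.

We go up in $|I|$, and then proceed as in step 1. A source term with base points $x_{i_1},x_{i_2}$ is an integral over a momentum $l$ containing the phase $\e^{il(x_{i_1}-x_{i_2})}$. Integration by parts in $l$, as in \cite{KK,HH}, gains any power of $(1+\La|x_{i_1}-x_{i_2}|)^{-1}$. This also compensates the momentum derivatives of the remaining relative phase. Since
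\[
\diam I\le\diam I_1+\diam I_2+|x_{i_1}-x_{i_2}|,
\]
the source terms are bounded by $\La^{-1}$ times the right side of \eqref{A2}. So are the linear terms. For $|I|\ge2$ we have $\La\diam I\ge1$, so integration down from $\Lao$ reproduces \eqref{A2} for $M>D_I$, and hence for all $M$. The limit $\Lao\to\infty$ exists by dominated convergence.

\paragraph{Step 3: Several insertions, small $\La$.} By \eqref{A2}, $|G^{\La_1}_{\nu,t}(\Psi)|\le\La_1^{D'-\nu}\Pol$. We integrate the linear equation in \eqref{FE} down from $\La_1$, in the same inductive order. This gives
\begin{equation}\label{A3}
|G^\La_{\nu,t}(\Psi)|\le\La_1^{D'}\,\kappa^{-\nu}\,(1+|\log\La_1|)^c\,\Pol\qquad(\La\le\La_1).
\end{equation}
Indeed, the right side of the flow equation is bounded by $\kappa^{-1}$ times this expression, and its integral produces at most one further logarithm. The kernels vanish for $\nu>n_\Psi+2t$, as in step 1. The same argument bounds all momentum derivatives, with constants that now depend on the $x_i$.

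\paragraph{Step 4: Position space.} Take $\La=\max(1/R,m)$. For several insertions $\La\le\La_1$, because $d\le2R$. For at most one insertion we put $\La_1=\La$. In either case
\[
1\le\La R\le1+mR,\qquad\La_1\le2(1+mR)/d .
\]
We have
\[
Z(\Psi;h)=\e^{\Gamma^{0,\La}}\big(G^\La(\Psi;h)\,\e^{-L^\La}\big).
\]
Because the bare vertices are local, all these functionals are supported in $\supp h\cup\{x_i\}$. We may therefore cut off a test function $\psi$, normalized as in the definition of $|\cdot|_{R,M}$, to $|y_a|\le2R$. Its Fourier transform is then bounded by $KR^{3\nu}\prod_a(1+R|p_a|)^{-M'}$, where $M'$ is as large as we wish if $M$ is large. Similarly, $|\hat h(q)|$ is at most $KR^4(1+R|q|)^{-M'}$ times the norm of $h$ that appears in (c).

Now insert \eqref{A1} and \eqref{A3}. In each factor $L^\La$, use the delta function to eliminate one momentum of $h$. Up to logarithms and norms of $h$, a factor $L^\La$ with $\nu$ legs contributes $(\La R)^{4-\nu}$, and the factor $G^\La$ contributes $\La_1^{D'}(\La R)^{-\nu}$. Each contraction from $\e^{\Gamma^{0,\La}}$ multiplies the test function by $C^{0,\La}(y_a-y_b)$. For all $m\ge0$ this is a smooth function with $|\pa^wC^{0,\La}|\le K_w\La^{2+|w|}$, so it costs only a power of $\La R$. This proves (c), together with the convergence of $Z(\Psi;h)$ as $\Lao\to\infty$ in a space of distributions of fixed order.

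At order zero the boundary conditions are solved by $G^\La(\O_A(0))=\e^{-\Gamma^{0,\La}}\O_A(0)$. This completes the proof of (a).

\paragraph{Step 5: Factorization and constant coupling.} In the situation of (b), locality gives $L^{\Lao}[h+k]=L^{\Lao}[h]+L^{\Lao}[k]$, and each bare field depends only on the coupling near its own point. So (b) holds at finite $\Lao$ by Wick's theorem, with $C^{0,\Lao}$ in place of $C$. Away from the origin, $C^{0,\Lao}\to C$ with all derivatives, and (b) follows in the limit.

For $m>0$, steps 1--3 show that at $\La=0$ all kernels and their derivatives are smooth and polynomially bounded. Since $\hat\chi_T$ is an approximate delta function, integrating against it sets the momenta of $h$ to zero as $T\to\infty$. This proves the claim in (d) about $G$. The same argument applies to $L(C*f)-L(0)$, after using momentum conservation to eliminate one momentum of $\vp$. By \eqref{corr}, the correlation functions converge as well. \qed

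\end{document}
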